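# The existence of Hilbert schemes of points by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be any algebra over any commutative ring $A$. We prove that the Hilbert functor of $n$ points of $\operatorname{Spec}(R)$ over $\operatorname{Spec}(A)$ is represented by $\operatorname{Proj}(G)$, where $G$ is the quotient of $\operatorname{Sym}_A(\bigwedge^nR)$ by one family of quadrics taken from Cramer's rule. The proof uses no presentation of $R$, no Grassmannian, and no gluing of subfunctors. The standard affine covering is read off from the result. The existence of the Hilbert scheme of points of $\operatorname{Proj}(\mathcal R)$, for any quasi-coherent graded algebra $\mathcal R$ on any scheme, then follows in the usual way.

*Keywords:* Hilbert scheme of points, Cramer's rule, alternating form, Plücker relations.

*Subject classification:* Primary 14C05. Secondary 14M15, 15A75.

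## Introduction

The purpose of this note is to derive the existence theorem of Gustavsen, Laksov and Skjelnes [GLS, Theorems 5.4 and 5.7] from a single determinantal identity. Their theorem says that, for every $A$-algebra $R$, the Hilbert functor of $n$ points of $\operatorname{Spec}(R)$ is represented by a scheme with an explicit affine covering. It also gives representability for $\operatorname{Proj}(\mathcal R)$ over an arbitrary base. We show that in the affine case the Hilbert scheme is the closed subscheme of $\operatorname{Proj}\operatorname{Sym}_A(\bigwedge^nR)$ with equations
$$[e_1,\dots,e_n]\,[rx,y_2,\dots,y_n]=\sum_{i=1}^n[e_1,\dots,e_{i-1},x,e_{i+1},\dots,e_n]\,[re_i,y_2,\dots,y_n].$$
Here the brackets are exterior products, and $r,x,e_i,y_j$ run through $R$.

For projective schemes over a noetherian base, existence is due to Grothendieck [G]. An early construction for affine schemes is Nori's [N]. The shortest proofs that we know in the affine case are of two kinds.

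Proofs of the first kind write $R$ as a quotient of a symmetric algebra, and introduce the subfunctors on which $n$ given elements form a basis. They show that these subfunctors are open and cover, represent each of them, and glue. The subfunctors are represented by means of commuting matrices in [GLS], and by means of structure constants in [SP, Tag 0B94] and [J, Theorem 4.7].

Proofs of the second kind start from the Grassmannian of the $A$-module $R$ and cut out the locus where the kernel is an ideal (compare [CK, 1.3] and [HS]). They are brief because the same work with subfunctors, coverings and gluing has already been done for the Grassmannian [EGA I, 9.7].

Our proof of the affine theorem dispenses with that work. It consists of Lemmas 2.2 and 2.3, and the only representability result it quotes is the description of morphisms to a projective bundle. The affine charts appear afterwards, as standard open sets of a $\operatorname{Proj}$. The passage to $\operatorname{Proj}(\mathcal R)$ in Section 3 does require gluing. There we follow [GLS] and claim nothing new. Section 4, which is not needed for existence, identifies our charts with the rings of commuting matrices in [GLS] and computes an example.

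Equations of the above shape are known. For $r=1$ they are the Plücker relations. For finite dimensional complex representations of quivers they are the quiver Plücker relations of Lorscheid and Weist [LW]. Alonso, Brachat and Mourrain [ABM] found related quadrics for the Hilbert scheme of points of projective space in characteristic zero. On a chart the equations contain de Boor's identity $P(rx)=P(rP(x))$ for ideal projectors [dB], which Lee [L] applied to Hilbert schemes. In [LW], [ABM] and [L] the Grassmannian or the Hilbert scheme is available before the equations are derived. Our contribution is the observation that the equations by themselves prove existence, for all $A$ and $R$.

The proof rests on two ideas. The first is classical: a locally free quotient can be recovered from its determinant, since its kernel is the radical $\mathcal N$ of that alternating form. The second concerns the converse. Any form satisfying the equations locally provides a surjection $u$ onto a free module of rank $n$, and
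$$R\cdot\ker u\subseteq\mathcal N\subseteq\ker u .$$
These two inclusions show at once that $\mathcal N$ is an ideal and that its quotient is locally free of rank $n$. As $\mathcal N$ is defined globally, there is nothing to glue.

## 1. The functors

In this section we define the Hilbert functor of an algebra, write down a graded ring $G$, and describe the points of $\operatorname{Proj}(G)$.

**1.1 Notation.** Rings and algebras are commutative with unit. We fix a ring $A$, an $A$-algebra $R$, and an integer $n\ge1$. (For $n=0$ the Hilbert scheme is the base.) For an $A$-scheme $T$ we put $R_T=\mathcal O_T\otimes_AR$. Given an $n$-tuple $e=(e_1,\dots,e_n)$ and an element $x$, we write $e_{i\to x}$ for the tuple obtained from $e$ by replacing $e_i$ with $x$. The standard basis of a free module of rank $n$ is $\varepsilon_1,\dots,\varepsilon_n$.

**1.2 The Hilbert functor of an algebra.** Let $\mathcal Hilb^n_{R/A}(T)$ be the set of ideals $\mathcal I\subseteq R_T$ such that $Q=R_T/\mathcal I$ is a locally free $\mathcal O_T$-module of rank $n$. Pulling back the quotient $Q$ makes this a functor on $A$-schemes. For $T=\operatorname{Spec}(B)$ its elements are the quotient algebras of $B\otimes_AR$ that are locally free of rank $n$ over $B$.

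**1.3 The graded ring.** For $e\in R^n$ let $[e]$ denote $e_1\wedge\dots\wedge e_n$, considered as an element of degree one in $\operatorname{Sym}_A(\bigwedge^n_AR)$. Let $G$ be the quotient of this symmetric algebra by the relations
$$[e]\,[rx,y]=\sum_{i=1}^n[e_{i\to x}]\,[re_i,y]\qquad(r,x\in R,\ e\in R^n,\ y\in R^{n-1}).\tag{1.3.1}$$

**1.4 The points of $\operatorname{Proj}(G)$.** We use the following standard fact ([EGA II, 4.2.3], [SP, Tag 01NA]). For any $A$-module $E$, the $A$-morphisms $T\to\operatorname{Proj}\operatorname{Sym}_A(E)$ correspond naturally to the surjections $\delta:\mathcal O_T\otimes_AE\to\mathcal L$ onto invertible sheaves, up to isomorphism of $\mathcal L$. The morphism factors through the closed subscheme defined by a set of quadrics exactly when $\delta$ sends these quadrics to zero in $\mathcal L^{\otimes2}$. For $z\in E$, the inverse image of $D_+(z)$ is the open set where $\delta(z)$ generates $\mathcal L$.

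Take $E=\bigwedge^nR$. Then the $T$-points of $\operatorname{Proj}(G)$ are the isomorphism classes of alternating $\mathcal O_T$-multilinear maps $\delta:R_T^n\to\mathcal L$ whose values generate the invertible sheaf $\mathcal L$, and which satisfy
$$\delta(e)\otimes\delta(rx,y)=\sum_{i=1}^n\delta(e_{i\to x})\otimes\delta(re_i,y).\tag{1.4.1}$$
We call such a map a *Cramer form* on $T$. Both sides of (1.4.1) are $\mathcal O_T$-linear in each of $r,x,e_j,y_j$. So the identity holds for all elements of $R$ if and only if it holds for all local sections of $R_T$.

## 2. Representing the Hilbert functor of an affine scheme

In this section we show that taking determinants and taking radicals are inverse bijections between $\mathcal Hilb^n_{R/A}(T)$ and the classes of Cramer forms on $T$.

**2.1 Definition.** The *determinant* of an ideal $\mathcal I\in\mathcal Hilb^n_{R/A}(T)$ with quotient $Q$ is the map
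$$\delta_{\mathcal I}:R_T^n\to\textstyle\bigwedge^nQ,\qquad(x_1,\dots,x_n)\mapsto\bar x_1\wedge\dots\wedge\bar x_n .$$
The *radical* of a Cramer form $\delta$ is the $\mathcal O_T$-submodule $\mathcal N(\delta)\subseteq R_T$ of local sections $x$ such that $\delta(x,y)=0$ for all $y\in R^{n-1}$. By linearity the same then holds for all tuples $y$ of local sections of $R_T$.

**2.2 Lemma.** *For every $\mathcal I\in\mathcal Hilb^n_{R/A}(T)$ the determinant $\delta_{\mathcal I}$ is a Cramer form with radical $\mathcal I$.*

*Proof.* The assertions are local on $T$. We may therefore assume that $Q$ has a basis that lifts to sections of $R_T$, and regard $\delta_{\mathcal I}$ as the ordinary determinant in this basis. It takes the value $1$ on the lifted basis. Cramer's rule, which is the identity $M\operatorname{adj}(M)=\det(M)\cdot\mathrm{id}$ applied to a vector, gives
$$\delta_{\mathcal I}(e)\,\bar x=\sum_{i=1}^n\delta_{\mathcal I}(e_{i\to x})\,\bar e_i\quad\text{in }Q$$
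for all $e$ and $x$. Multiplying by $\bar r$ and applying $\det(-,\bar y)$ we obtain (1.4.1).

The radical contains $\mathcal I$ by definition of $\delta_{\mathcal I}$. Conversely, each coordinate of $\bar x$ equals $\pm\delta_{\mathcal I}(x,y)$, where $y$ is the lifted basis with one member omitted. Hence the radical is contained in $\mathcal I$. ∎

**2.3 Lemma.** *Let $\delta:R_T^n\to\mathcal L$ be a Cramer form with radical $\mathcal N$. Then $\mathcal N\in\mathcal Hilb^n_{R/A}(T)$, and $\delta$ is isomorphic to $\delta_{\mathcal N}$.*

*Proof.* The first assertion is local on $T$. The sections $\delta(e)$ with $e\in R^n$ generate $\mathcal L$, so near any point one of them is a basis of $\mathcal L$. We may thus assume that $\mathcal L=\mathcal O_T$ and that $\delta(e)=1$ for some $e$. Define the $\mathcal O_T$-linear map
$$u=(u_1,\dots,u_n):R_T\to\mathcal O_T^n,\qquad u_i(x)=\delta(e_{i\to x}).\tag{2.3.1}$$
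As $\delta$ is alternating we have $u(e_j)=\varepsilon_j$, so $u$ is surjective. Identity (1.4.1) now reads
$$\delta(rx,y)=\sum_{i=1}^nu_i(x)\,\delta(re_i,y).$$
This gives the first of the inclusions
$$R_T\cdot\ker u\ \subseteq\ \mathcal N\ \subseteq\ \ker u .$$
The second holds because $u_i(x)=\pm\delta(x,e_1,\dots,\widehat{e_i},\dots,e_n)$. Since $\ker u\subseteq R_T\cdot\ker u$, both inclusions are equalities. Hence $\mathcal N$ is an ideal and $R_T/\mathcal N\cong\mathcal O_T^n$, which proves the first assertion.

We return to an arbitrary $T$. The alternating form $\delta$ vanishes whenever one of its arguments lies in $\mathcal N$. It is therefore the composite of $\delta_{\mathcal N}$ with a surjection $\bigwedge^n(R_T/\mathcal N)\to\mathcal L$. A surjection of invertible sheaves is an isomorphism. ∎

**2.4 Theorem.** *For every ring $A$ and every $A$-algebra $R$, the functor $\mathcal Hilb^n_{R/A}$ is represented by $\operatorname{Proj}(G)$. The universal ideal is the radical of the form $e\mapsto[e]$ with values in $\mathcal O(1)$.*

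*Proof.* Exterior powers commute with pullback. So, by 1.4 and Lemma 2.2, the rule $\mathcal I\mapsto\delta_{\mathcal I}$ is a morphism of functors from $\mathcal Hilb^n_{R/A}$ to $\operatorname{Proj}(G)$. By Lemmas 2.2 and 2.3 it is bijective on $T$-points for every $T$, with inverse $\delta\mapsto\mathcal N(\delta)$. ∎

For $e\in R^n$ let $\mathcal Hilb^e_{R/A}$ be the subfunctor of those quotients $Q$ in which the images of $e_1,\dots,e_n$ form a basis. This is the subfunctor $\mathcal Hilb^\beta_{R/A}$ of [GLS], where $\beta:A^n\to R$ sends $\varepsilon_i$ to $e_i$.

**2.5 Corollary.** *The subfunctor $\mathcal Hilb^e_{R/A}$ is represented by the affine open subscheme $D_+([e])=\operatorname{Spec}(G_{([e])})$ of $\operatorname{Proj}(G)$. Its universal quotient is*
$$G_{([e])}\otimes_AR\to G_{([e])}^{\,n},\qquad1\otimes x\mapsto\bigl([e_{i\to x}]/[e]\bigr)_{i=1,\dots,n}.$$
*These open subschemes cover $\operatorname{Proj}(G)$, even if we require that $e_1=1$ and that $e_2,\dots,e_n$ belong to a given set of generators of the $A$-module $R$.*

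*Proof.* The images of the $e_i$ form a basis of $Q$ exactly when $\delta_{\mathcal I}(e)$ generates $\bigwedge^nQ$. By 1.4 this gives the first assertion, and the formula is (2.3.1). At a point of $\operatorname{Proj}(G)$ with residue field $K$, the fibre of the universal quotient is a $K$-algebra of dimension $n$, spanned by the images of the given generators. Its unit is nonzero, and so can be completed to a basis by $n-1$ of them. ∎

**2.6 Remark.** The theorem also shows that the Hilbert scheme is separated, and that the determinant of the universal quotient is $\mathcal O(1)$.

The two lemmas use the multiplication of $R$ only through the action of $r$. If we take $x,e_i,y_j$ in an $R$-module $M$, the same proof represents the functor of $R_T$-module quotients of $\mathcal O_T\otimes_AM$ that are locally free of rank $n$ over $T$. This is the affine case of the Quot scheme of [GLS2]. For $R=A$ it is the Grassmannian of $M$ with its Plücker equations, which is thus a special case of the argument.

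## 3. The Hilbert functor of a projective scheme

In this section we pass from affine schemes to $\operatorname{Proj}(\mathcal R)$ over an arbitrary base. The argument is that of [GLS, 5.6 and 5.7], except that we apply prime avoidance in the graded ring itself instead of in a fibre.

**3.1 The Hilbert functor of a scheme.** Let $X$ be an $S$-scheme, and write $X_T=T\times_SX$ for an $S$-scheme $T$. Let $\mathcal Hilb^n_{X/S}(T)$ be the set of closed subschemes $Z\subseteq X_T$ for which the projection $q:Z\to T$ is finite and $q_*\mathcal O_Z$ is locally free of rank $n$. Closed subschemes glue and the conditions are local on $T$, so this functor is a Zariski sheaf. For $X=\operatorname{Spec}(R)$ and $S=\operatorname{Spec}(A)$ it is the functor of 1.2.

**3.2 Two standard facts.**

1. A Zariski sheaf on $S$-schemes that is covered by a set of representable open subfunctors is representable [SP, Tag 01JJ].
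2. Suppose that finitely many homogeneous prime ideals of a graded ring $R=\bigoplus_{d\ge0}R_d$ are given, none of which contains $R_+$. Then some homogeneous element of positive degree lies outside all of them [SP, Tag 00JS].

**3.3 Theorem.** *Let $\mathcal R$ be a quasi-coherent graded algebra on a scheme $S$, and let $X=\operatorname{Proj}(\mathcal R)$. Then $\mathcal Hilb^n_{X/S}$ is representable. It has an open covering by the representable functors $\mathcal Hilb^n_{R_{(f)}/A}$, where $\operatorname{Spec}(A)$ runs through the affine open subsets of $S$, where $R=\Gamma(\operatorname{Spec}(A),\mathcal R)$, and where $f\in R$ is homogeneous of positive degree.*

*Proof.* For $A$, $R$ and $f$ as in the statement put $U=D_+(f)=\operatorname{Spec}(R_{(f)})$. Let $\mathcal F_U\subseteq\mathcal Hilb^n_{X/S}$ be the subfunctor of those $Z$ that are contained in $U_T$. We check the hypotheses of 3.2(1).

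*Each $\mathcal F_U$ is representable.* If $Z\in\mathcal F_U(T)$, then $T\to S$ factors through $\operatorname{Spec}(A)$, because $Z\to T$ is surjective. Since $X$ is separated over $S$, every closed subscheme of $U_T$ that is finite over $T$ is also closed in $X_T$. Hence $\mathcal F_U=\mathcal Hilb^n_{R_{(f)}/A}$, and Theorem 2.4 applies.

*Each $\mathcal F_U$ is open.* Let $Z\in\mathcal Hilb^n_{X/S}(T)$. The finite morphism $q:Z\to T$ is closed, so $T_U=T\setminus q(Z\setminus U_T)$ is open. For $g:T'\to T$, the image of $Z_{T'}\to Z$ is the set $q^{-1}(g(T'))$. Therefore $Z_{T'}\subseteq U_{T'}$ if and only if $g$ factors through $T_U$.

*The $\mathcal F_U$ cover.* Given $Z$ as above and $t\in T$, choose $\operatorname{Spec}(A)\subseteq S$ containing the image of $t$. The finite set $q^{-1}(t)$ maps to a finite subset of $\operatorname{Proj}(R)$. By 3.2(2) this subset lies in some $U=D_+(f)$, and then $t\in T_U$. ∎

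## 4. The affine covering in coordinates

In this section we check that the rings $G_{([e])}$ are the rings named in [GLS, Theorem 5.4], and we compute one example. The correspondence between quotients and commuting matrices used here is the one of [GLS].

**4.1 Notation.** Write $R=A[Y]/\mathfrak J$, where $Y=(Y_s)$ is any family of variables. Let $e\in R^n$ with $e_1=1$, and lift each $e_k$ to $f_k\in A[Y]$. For each $s$ let $U^s=(U^s_{ij})$ be an $n\times n$ matrix of new variables. Let $H^e$ be the quotient of $A[U^s_{ij}]$ by the entries of
$$U^sU^t-U^tU^s,\qquad f(U)\quad(f\in\mathfrak J),\qquad f_k(U)\varepsilon_1-\varepsilon_k\quad(k=1,\dots,n),$$
where the last two families are read modulo the first. This is the ring $H^\beta_R$ in the form given in [GLS, 6.2].

**4.2 Proposition.** *The algebra $H^e$ represents $\mathcal Hilb^e_{R/A}$, with universal quotient $f\mapsto f(U)\varepsilon_1$. The resulting isomorphism $H^e\to G_{([e])}$ is given by*
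$$U^s_{ij}\mapsto[e_{i\to Y_se_j}]/[e].$$

*Proof.* An $A$-algebra homomorphism $H^e\to B$ is the same as a $B\otimes_AR$-module structure on the $B$-module $B^n$ such that $e_k\varepsilon_1=\varepsilon_k$ for all $k$. Given such a structure, the map $x\mapsto x\varepsilon_1$ from $B\otimes_AR$ to $B^n$ is $B\otimes_AR$-linear and sends $e_k$ to $\varepsilon_k$. So its kernel lies in $\mathcal Hilb^e_{R/A}(B)$. Conversely, a quotient $Q$ with basis $e$ is identified with $B^n$ by that basis, with $1$ going to $\varepsilon_1$, and this gives such a structure.

The two constructions are mutually inverse and natural in $B$. The $j$-th column of $U^s$ is the coordinate vector of $Y_se_j$, so the formula follows from Corollary 2.5. ∎

**4.3 Example.** Let $R=A[X]/(X^3)$ and $n=2$. Then $\bigwedge^2R$ has the basis $a=[1,X]$, $b=[1,X^2]$, $c=[X,X^2]$. The difference of the two sides of (1.3.1) is alternating in $(e_1,e_2,x)$, so it suffices to take this triple to be $(1,X,X^2)$. The relations become
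$$a\,[rX^2,y]-b\,[rX,y]+c\,[r,y]=0 .$$
Letting $r$ and $y$ run through $1,X,X^2$, we find
$$G=A[a,b,c]/(b^2-ac,\ bc,\ c^2).$$
As $b$ and $c$ are nilpotent, the Hilbert scheme is $D_+(a)=\operatorname{Spec}(A[t]/(t^3))$, with $t=b/a$. The universal ideal is generated by $X^2-tX+t^2$.
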